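\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,float,lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\FF}{\mathscr F}
\newcommand{\MM}{\mathscr M}
\newcommand{\Fmin}{F_{\min}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PD}{PD}

\title[Multiplicities and periods on 2-dimensional Hitchin systems]
{Multiplicities and periods on 2-dimensional Hitchin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
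We give a short proof of the theorem of Szab\'o and \v{Z}ivanovi\'c that compares the
Floer-theoretic, multiplicity and ``$P=W$'' filtrations of 2-dimensional Higgs moduli spaces.
The multiplicities in the nilpotent cone, divided by the weight of the Hitchin base, turn out to be
periods of the circle action. A telescoping sum then gives the ranks of the Floer-theoretic
filtration for all these spaces at once, without classifying them and without determining any
Floer differential.
\end{abstract}

\maketitle

\section{Introduction}

A $\C^*$-action on a moduli space of Higgs bundles gives two ways to filter its cohomology. One uses
the closed orbits of the circle $S^1\subset\C^*$, and the other the scheme structure of the
nilpotent cone. This article explains why the two give the same ranks in complex dimension $2$.

Throughout, $\M$ is a connected complex surface with a holomorphic symplectic form $\Omega$, an
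effective holomorphic $\C^*$-action, and a proper elliptic fibration with connected fibers
\begin{equation}\label{eq:hitchin}
  h\colon\M\to\C,\qquad h(t\cdot y)=t^w h(y),\quad w\geq1 .
\end{equation}
As the definition of the Floer-theoretic filtration requires, the $S^1$-action is Hamiltonian for a
K\"ahler form. The $2$-dimensional Higgs moduli spaces of \cite{SZ}, with their Hitchin maps, are of
this kind. They include the parabolic spaces, which are crepant resolutions of $T^*E/\Gamma$ for an
elliptic curve $E$ \cite{Gr}, and the Painlev\'e spaces that admit an action.

The central fiber, or \textbf{core}, is a divisor $h^{-1}(0)=\sum_i m_iE_i$. Its irreducible
components form a basis of $H_2(\M)$, with coefficients in a field $\B$ of characteristic zero. Let
$e_i$ be the dual basis and $m:=\max_i m_i$. Then $H^2(\M)$ carries the
\textbf{multiplicity filtration} of \cite{SZ},
\[
  \MM_\lambda:=\langle e_i\mid m_i/m\leq\lambda\rangle ,
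\]
the Floer-theoretic filtration $\FF_\lambda$ of Ritter--\v{Z}ivanovi\'c \cite{RZ1}, and the perverse
(``$P=W$'') filtration $P$ of $h$. We say that one filtration \textbf{refines} another
\textbf{rank-wise} if every rank occurring in the second occurs in the first. We prove the theorem
of Szab\'o--\v{Z}ivanovi\'c \cite[Theorems~1.4 and~4.4]{SZ} in the following form.

\begin{theorem}\label{thm:main}
For $\M$ as above, the following hold on $H^2(\M)$.
\begin{enumerate}
\item For every $\lambda\geq0$,
\[
  \rk\FF_\lambda=\#\{i\mid m_i\leq w\lambda\}=\rk\MM_{w\lambda/m}.
\]
\item The filtrations $\FF$ and $\MM$ coincide rank-wise. More precisely, either $w=m$ and
$\rk\FF_\lambda=\rk\MM_\lambda$ for all $\lambda$, or the core is reduced and both filtrations have
a single step.
\item For a parabolic space, $w=m$, and $\FF$ and $\MM$ refine $P$ rank-wise. For a Painlev\'e space,
$P$ refines $\FF$ and $\MM$ rank-wise. For Painlev\'e VI, all three have the same ranks.
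\end{enumerate}
\end{theorem}

Table~\ref{table} illustrates part (1). It plays no role in the proof.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\M$ & $s$ & $w$ & $\ell$ & $\sum_\lambda \dim \mathrm{Gr}^{\FF}_\lambda H^2\cdot q^\lambda=\sum_i q^{m_i/w}$\\
\hline\hline
$T^*E$ & 1 & 1 & none & $q$\\ \hline
$\widetilde D_4=PVI$ & 1 & 2 & $2,2,2,2$ & $4q^{1/2}+q$\\ \hline
$\widetilde E_6$ & 1 & 3 & $3,3,3$ & $3q^{1/3}+3q^{2/3}+q$\\ \hline
$\widetilde E_7$ & 1 & 4 & $2,4,4$ & $2q^{1/4}+3q^{1/2}+2q^{3/4}+q$\\ \hline
$\widetilde E_8$ & 1 & 6 & $2,3,6$ & $q^{1/6}+2q^{1/3}+2q^{1/2}+2q^{2/3}+q^{5/6}+q$\\ \hline
$PIV$ & 2 & 3 & $3,3,3$ & $3q^{1/3}$\\ \hline
$PII$ & 3 & 4 & $4,4$ & $2q^{1/4}$\\ \hline
$PI$ & 5 & 6 & $6$ & $q^{1/6}$\\ \hline
\end{tabular}
\medskip
\caption{Here $s$ is the weight of $\Omega$, and $\ell$ runs through the stabilizer orders greater
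than $s$ of the $\C^*$-orbits outside the core.}
\label{table}
\end{table}

\begin{remark}
The statement makes two conventions explicit. For Painlev\'e I, II and IV, the single step of $\FF$
is at $1/w$ and that of $\MM$ is at $1$, so they agree after rescaling $\lambda$. This is also the
sense in which \cite{SZ} proves that they coincide. Secondly, the comparison with $P$ concerns ranks.
Proposition~\ref{prop:subspaces} identifies the subspaces involved and shows that ``rank-wise''
cannot be omitted from (3).
\end{remark}

The proof in \cite{SZ} first shows that $\M$ belongs to one of the eight rows of the table. It
computes the fixed loci, weights and filtration of each Painlev\'e space separately. For the
parabolic spaces it uses the spectral sequences worked out in \cite{RZ2}, and matches the resulting
ranks with the multiplicities through the imaginary roots of the affine Dynkin graphs. The later work
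of Minets--\v{Z}ivanovi\'c \cite{MZ} on Hilbert schemes starts from the same list of surfaces; see
also \cite{Zi} for the perverse filtration there. We know of no earlier proof that avoids the list.

Our argument follows chains of $\C^*$-orbits through the core. If a chain leaves the core along an
orbit with stabilizer $\Z/\ell$, then its $k$-th component from the top has multiplicity $kw/\ell$.
Thus $m_i/w=k/\ell$ is the period of a $k$-fold circle in that orbit. Counting these circles bounds
$\rk\FF_\lambda$ from above. Counting fixed points by their Floer index bounds it from below, and
along each chain the second count telescopes to the first.

Chains of orbits are a classical tool, see Orlik--Wagreich \cite{OW} and Karshon \cite{Ka}. The case
$k=1$ of the multiplicity formula is the surface case of Hausel--Hitchin's formula for very stable
components \cite{HH}, and the use of $\Omega$ to pass weights from one fixed point to the next comes
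from \cite{RZ1,SZ}. The two bounds are Morse inequalities from the general theory of \cite{RZ1,RZ2},
and the lower one is already applied to the Painlev\'e spaces in \cite{SZ}. Our contribution is to
show that both always equal the count of multiplicities. We do not address the construction of the
actions, the filtration on $H^0$, or the conjectured equality of $\FF$ and $\MM$ as subspaces
\cite[Conjecture~4.3]{SZ}.

\section{Rank bounds from Floer theory}\label{sec:floer}

This section collects the general facts that we need, stated for $\M$.

The action of $\R_+\subset\C^*$ is the gradient flow of the moment map $H$, which as in \cite{RZ1}
we take to be proper. It is a perfect Morse--Bott function with even indices, and its critical set is
the fixed locus, a compact submanifold contained in the core \cite{Fr}, \cite[Section~3]{RZ1}. Every
orbit \textbf{starts} at a fixed point, its limit as $t\to0$. It \textbf{ends} at a fixed point, its
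limit as $t\to\infty$, exactly when it lies in the core. Near a fixed point there are holomorphic
coordinates in which
\begin{equation}\label{eq:linear}
  t\cdot(x,y)=(t^ux,\,t^vy),
\end{equation}
and the integers $u,v$ are the \textbf{weights} there. Exactly one fixed component has no negative
weight, namely the minimum $\Fmin$ of $H$. If $u<0<v$, then exactly one non-constant orbit ends at the
point and exactly one starts there. They contain the punctured $x$-axis and $y$-axis, respectively.

For irrational $\lambda>0$, let $H_\lambda$ be a Hamiltonian equal to $\lambda H+\mathrm{const}$ at
infinity. Its Floer cohomology over the Novikov field $\K$ depends only on $\lambda$, and is
$\Z$-graded because $c_1(\M)=0$. The continuation maps
\[
  c_\lambda\colon H^2(\M;\K)\to HF^2(H_\lambda)
\]
have kernels that increase with $\lambda$. For any $\lambda\geq0$, the subspace
$\FF_\lambda\subset H^2(\M;\B)$ consists of the leading coefficients of the elements of
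$\bigcap_{\lambda'>\lambda}\ker c_{\lambda'}$, and has the same rank as this intersection
\cite{RZ1}, \cite[Section~1.1]{RZ2}.

Two choices of $H_\lambda$ give two bounds. For $H_\lambda=\lambda H$, the $1$-periodic orbits are the
fixed points. The Floer complex is generated by Morse cochains of the fixed components, shifted by
their Floer indices, which gives the first bound.\footnote{The bound is recalled in
\cite[Proposition~2.7]{SZ}. There the index is written $2-\dim_\C F-W(\lambda u)-W(\lambda v)$, with
$W(0)=0$ and $W(x)=2\lfloor x\rfloor+1$ for $x\notin\Z$. This is the same number.}

\begin{proposition}[\cite{RZ1}]\label{prop:fixed}
For a fixed component $F$ with weights $u,v$, put
$\mu_\lambda(F):=-2\lfloor\lambda u\rfloor-2\lfloor\lambda v\rfloor$. Then
\begin{equation}\label{eq:fixed}
  \rk c_\lambda\leq\dim HF^2(H_\lambda)\leq\sum_F b_{2-\mu_\lambda(F)}(F).
\end{equation}
\end{proposition}

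The second choice is a convex function of $H$ whose slope is small near the core.

\begin{proposition}[\cite{RZ2}]\label{prop:orbits}
Suppose that on a level set of $H$ above the core, the $S^1$-flow has only finitely many closed
orbits of period at most $\lambda$, say $N$, where iterates are counted separately. Then
$\dim\ker c_\lambda\leq N$.
\end{proposition}

\begin{proof}
By \cite[Theorem~1.6]{RZ2}, $\ker c_\lambda$ is the image of $SH^1_{(0,\lambda]}$, the degree $1$
cohomology of the Floer complex of the non-constant orbits of period at most $\lambda$. Each of these
orbits is a Morse--Bott circle, so it contributes two generators in consecutive degrees
\cite[Theorems~1.7 and~1.9]{RZ2}. At most one of the two has degree $1$.
\end{proof}

\section{Chains of orbits and filtration computation}\label{sec:chains}

\subsection{Fixed points}

The \textbf{order} of a non-constant $\C^*$-orbit is the order of its stabilizer in $S^1$. On an orbit
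of order $\ell$, the periods of the $S^1$-flow are the numbers $k/\ell$ with $k\geq1$.

\begin{lemma}\label{lem:local}
The two weights have the same sum $s\geq1$ at every fixed point. Moreover:
\begin{enumerate}
\item[(a)] $\Fmin$ is either a point, or a component of the core with weights $(0,s)$ and multiplicity
$w/s$. The non-constant orbits starting on $\Fmin$ have order at most $s$.
\item[(b)] Every other fixed point is a \textbf{saddle}, with weights $(-a,a+s)$ for some $a\geq1$.
The orbit ending there has order $a$, and the orbit starting there has order $a+s$. The orders of
vanishing $n^-$ and $n^+$ of $h$ along these two orbits, respectively, satisfy
\begin{equation}\label{eq:saddle}
  (a+s)\,n^--a\,n^+=w .
\end{equation}
\end{enumerate}
In particular, a non-constant orbit starts at a saddle if and only if its order exceeds $s$.
\end{lemma}

\begin{proof}
The holomorphic function $t^*\Omega/\Omega$ is constant on the core, which is compact and connected.
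Its value at a fixed point is $t^{u+v}$, so $s:=u+v$ does not depend on the point. In the coordinates
\eqref{eq:linear}, the Taylor series of $h$ is non-zero and contains only monomials $x^iy^j$ with
\begin{equation}\label{eq:monomial}
  iu+jv=w .
\end{equation}
Hence every fixed point has a positive weight.

On $\Fmin$ both weights are non-negative, so $s\geq1$ and they lie in $[0,s]$. If both are positive,
$\Fmin$ is a point. Otherwise it is a curve with $(u,v)=(0,s)$, and \eqref{eq:monomial} gives
$j=w/s$. A non-constant orbit starting on $\Fmin$ passes through a point of a chart \eqref{eq:linear}
at which some coordinate of positive weight is non-zero. Its order divides that weight. This
proves (a).

Any other fixed point has a negative weight, so $(u,v)=(-a,a+s)$, and the orders of the two axes can
be read from \eqref{eq:linear}. In \eqref{eq:monomial}, $j$ now increases with $i$, so a single
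monomial of $h$ minimizes both exponents. This monomial is $x^{n^+}y^{n^-}$, which gives
\eqref{eq:saddle}.
\end{proof}

\subsection{Multiplicities}

Let $E\neq\Fmin$ be a component of the core. It is invariant and has finitely many fixed points, which
include its singular points. Their complement in $E$ is a connected smooth curve in which every orbit
is open, so it is a single orbit. This orbit ends at a saddle, since $H$ increases along it.
Conversely, the orbit ending at a saddle lies in the core. So the saddles correspond bijectively to
the components other than $\Fmin$ (compare \cite[Section~2]{MZ}).

Let $\mathcal L$ be the set of orbits outside the core whose order exceeds $s$. We write
$\ell=\ell_L$ for the order of $L\in\mathcal L$.

\begin{proposition}\label{prop:chains}
The saddles can be listed without repetition as $p_{L,k}$, where $L\in\mathcal L$ and
$1\leq k<\ell/s$, in such a way that $p_{L,k}$ has weights
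\[
  \bigl(-(\ell-ks),\ \ell-(k-1)s\bigr)
\]
and the corresponding component of the core has multiplicity $kw/\ell$.
\end{proposition}

\begin{proof}
Given $L\in\mathcal L$, put $O_0:=L$ and walk downwards: if $O_{k-1}$ starts at a saddle, call the
saddle $p_{L,k}$ and let $O_k$ be the orbit ending there. By Lemma~\ref{lem:local}, $O_k$ has order
$\ell-ks$, the weights are as stated, and $p_{L,k}$ exists exactly when $\ell-(k-1)s>s$, that is, when
$k<\ell/s$.

From any saddle we can instead walk upwards, in a unique way. The orders increase and there are
finitely many saddles, so the walk leaves the core, along some $L\in\mathcal L$. Hence every saddle
occurs exactly once.

Let $n_k$ be the order of vanishing of $h$ along $O_k$. Then $n_0=0$, and \eqref{eq:saddle} reads
\[
  \bigl(\ell-(k-1)s\bigr)\,n_k-(\ell-ks)\,n_{k-1}=w .
\]
Since $(\ell-(k-1)s)\,k-(\ell-ks)(k-1)=\ell$, induction gives $n_k=kw/\ell$.
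\end{proof}

In particular, $\mathcal L$ is finite, and
\begin{equation}\label{eq:less}
  m_i<w/s\quad\text{whenever }E_i\neq\Fmin .
\end{equation}

\subsection{Ranks of the filtration}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $N(\lambda):=\#\{i\mid m_i\leq w\lambda\}$. This is a right-continuous step function, so it
suffices to show that $\dim\ker c_\lambda=N(\lambda)$ for irrational $\lambda>0$. By
Proposition~\ref{prop:chains},
\[
  \mu_\lambda(p_{L,k})=2-2\delta_{L,k},\qquad
  \delta_{L,k}:=\lfloor\lambda(\ell-(k-1)s)\rfloor-\lfloor\lambda(\ell-ks)\rfloor .
\]
So a saddle contributes $1$ to the sum in \eqref{eq:fixed} if $\delta_{L,k}=0$, and nothing otherwise.
The minimum contributes $1$ if it is a curve and $\lambda s<1$, and nothing otherwise.

Suppose that $\lambda s>1$. Then every $\delta_{L,k}$ is positive, so $c_\lambda=0$. Also
$m_i\leq w/s<w\lambda$ for all $i$. Thus $\dim\ker c_\lambda=b_2(\M)=N(\lambda)$.

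Suppose that $\lambda s<1$. Then $N(\lambda)$ does not count $\Fmin$, and $k/\ell\leq\lambda$ implies
$k<\ell/s$. Proposition~\ref{prop:chains} therefore gives
\[
  N(\lambda)=\#\{(L,k)\mid L\in\mathcal L,\ 0<k/\ell_L\leq\lambda\}
  =\sum_{L\in\mathcal L}\lfloor\lambda\ell_L\rfloor .
\]

\emph{Upper bound.} Outside the core, a closed orbit of period at most $\lambda$ lies in a
$\C^*$-orbit of order at least $1/\lambda>s$, hence in some $L\in\mathcal L$. Each $L$ meets a level
set of $H$ above the core in one circle, whose $k$-th iterate has period $k/\ell$. So the level set
contains $N(\lambda)$ such closed orbits, and Proposition~\ref{prop:orbits} gives
$\dim\ker c_\lambda\leq N(\lambda)$.

\emph{Lower bound.} Each $\delta_{L,k}$ is $0$ or $1$, because $\lambda s<1$. If $r$ is the largest
integer less than $\ell/s$, then $0<\ell-rs\leq s$, so
\[
  \sum_{k=1}^{r}\delta_{L,k}=\lfloor\lambda\ell\rfloor-\lfloor\lambda(\ell-rs)\rfloor
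  =\lfloor\lambda\ell\rfloor .
\]
Hence exactly $N(\lambda)$ saddles contribute nothing to \eqref{eq:fixed}. The saddles, together with
$\Fmin$ when it is a curve, number $b_2(\M)$. Thus $\rk c_\lambda\leq b_2(\M)-N(\lambda)$, that is,
$\dim\ker c_\lambda\geq N(\lambda)$.
\end{proof}

\section{Comparison of the three filtrations}\label{sec:comparison}

What remains concerns only the multiplicities. By adjunction $\M$ has no $(-1)$-curves, so the core
appears in Kodaira's table of elliptic fibers \cite[Section~V.7]{BHPV}. We use two facts from that
table.
\begin{enumerate}
\item[(K1)] A fiber whose support does not have normal crossings is of type $II$, $III$ or $IV$. It is
reduced and has at most three components.
\item[(K2)] A fiber with at most five components and unequal multiplicities is of type $I_0^*$. Its
multiplicities are $1,1,1,1,2$.
\end{enumerate}

\begin{lemma}\label{lem:minimum}
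If $\Fmin$ is a curve, then $s=1$, $w=m$, and $\Fmin$ is the only component of multiplicity $m$. If
$\Fmin$ is a point, then the support of the core does not have normal crossings there.
\end{lemma}

\begin{proof}
If $\Fmin$ is a curve, the $s$-th roots of unity act trivially near it, hence everywhere. The action
is effective, so $s=1$, and the rest follows from Lemma~\ref{lem:local}(a) and \eqref{eq:less}.

Suppose that $\Fmin$ is a point at which the support is smooth or has a node. The lowest-degree part
of $h$ there is $\xi^i\eta^j$, with independent linear forms $\xi,\eta$ and $0\leq i,j\leq m$. This
polynomial has weight $w$, and its linear factors are weight vectors because $\C^*$ is connected.
Ordering the weights suitably, we get $w=iu+jv\leq ms$. This contradicts \eqref{eq:less}.
\end{proof}

For a proper algebraic map to an affine space, the perverse filtration is given by the kernels of
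restriction to the preimages of general affine subspaces \cite{dCM}. On $H^2(\M)$ this reads
\begin{equation}\label{eq:perverse}
  P_0=0,\qquad P_1=\ker\bigl(H^2(\M)\to H^2(h^{-1}(1))\bigr),\qquad P_2=H^2(\M).
\end{equation}
Thus $P_1$ is the annihilator of the fiber class $\sum_i m_i[E_i]\neq0$. Writing $b:=b_2(\M)$, the
ranks of $P$ are $0$, $b-1$ and $b$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
If $\Fmin$ is a curve, then $w=m$ by Lemma~\ref{lem:minimum}. If it is a point, then all $m_i=1$ by
the same lemma and (K1). So (2) follows from (1).

When $\Fmin$ is a curve, exactly one component has the largest multiplicity. The ranks $0$, $b-1$, $b$
then all occur in $\MM$ and in $\FF$, so these refine $P$ rank-wise. By Lemma~\ref{lem:minimum}, this
applies to the parabolic spaces, whose cores have normal crossings \cite[Proposition~5.4]{Zh}.

A Painlev\'e space has $b\leq5$, with equality for Painlev\'e VI \cite[Proposition~1 and Table~2]{Sz}.
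By (K2), the ranks of $\MM$ and $\FF$ are either $0,b$, or $0,4,5$ with $b=5$. In both cases $P$
refines them rank-wise. For Painlev\'e VI the core has five components, so $\Fmin$ is a curve by
Lemma~\ref{lem:minimum} and (K1). The refinement then holds in both directions.
\end{proof}

Finally, we identify the steps of corank one as subspaces. Let $\PD[E_i]\in H^2(\M)$ be the class
given by intersection with $E_i$. The formulas below appear in \cite{SZ}, the one for $\FF$ in the
case of Painlev\'e VI, with the single symbol $[E_i]$ standing for both $e_i$ and $\PD[E_i]$.

\begin{proposition}\label{prop:subspaces}
Suppose that $\Fmin=E_0$ is a curve and $b>1$. For $\lambda$ slightly less than $1$,
\[
  \FF_\lambda=\MM_\lambda=\langle e_i\mid i\neq0\rangle,
  \qquad P_1=\langle\PD[E_i]\mid i\neq0\rangle ,
\]
and these two hyperplanes are different. In particular, $\FF=\MM$ for Painlev\'e VI.
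\end{proposition}

\begin{proof}
By Zariski's lemma \cite[Lemma~III.8.2]{BHPV}, the intersection form on $H_2(\M)$ is negative
semi-definite, with radical spanned by the fiber class. So the classes $\PD[E_i]$ with $i\neq0$ are
independent and lie in $P_1$, which they therefore span.

The same lemma gives $E_0^2<0$. Hence $E_0$ is rational by adjunction, and $H^{\mathrm{odd}}(\M)=0$.
In the absence of odd cohomology, the classes in $\FF_\lambda$ restrict to zero on $\Fmin$ as long as
$\lambda$ is less than the reciprocal of the largest weight of $\Fmin$ (\cite{RZ1}, recalled in
\cite[Section~1.1]{RZ2}). That weight is $s=1$, so $\FF_\lambda\subset\langle e_i\mid i\neq0\rangle$
for $\lambda<1$. For $\lambda$ close to $1$ the right side is $\MM_\lambda$, and equality follows
from Theorem~\ref{thm:main}(1).

Lastly, $e_i$ takes the value $m_i\neq0$ on the fiber class, so $e_i\notin P_1$.
\end{proof}

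\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[dCM]{dCM} M.~A.~de Cataldo and L.~Migliorini,
\emph{The perverse filtration and the Lefschetz hyperplane theorem},
Ann. of Math. \textbf{171} (2010), 2089--2113.

\bibitem[Fr]{Fr} T.~Frankel, \emph{Fixed points and torsion on K\"ahler manifolds},
Ann. of Math. \textbf{70} (1959), 1--8.

\bibitem[Gr]{Gr} M.~Groechenig, \emph{Hilbert schemes as moduli of Higgs bundles and local systems},
Int. Math. Res. Not. (2014), no.~23, 6523--6575.

\bibitem[HH]{HH} T.~Hausel and N.~Hitchin,
\emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry},
Invent. Math. \textbf{228} (2022), 893--989.

\bibitem[Ka]{Ka} Y.~Karshon, \emph{Periodic Hamiltonian flows on four-dimensional manifolds},
Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

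\bibitem[M\v{Z}]{MZ} A.~Minets and F.~\v{Z}ivanovi\'c,
\emph{Equivariant multiplicities and mirror symmetry for Hilbert schemes}, arXiv:2602.14897.

\bibitem[OW]{OW} P.~Orlik and P.~Wagreich, \emph{Algebraic surfaces with $k^*$-action},
Acta Math. \textbf{138} (1977), 43--81.

\bibitem[R\v{Z}1]{RZ1} A.~F.~Ritter and F.~\v{Z}ivanovi\'c,
\emph{Filtrations on quantum cohomology from the Floer theory of $\C^*$-actions}, arXiv:2304.13026.

\bibitem[R\v{Z}2]{RZ2} A.~F.~Ritter and F.~\v{Z}ivanovi\'c,
\emph{Filtrations on quantum cohomology via Morse--Bott--Floer spectral sequences}, arXiv:2304.14384.

\bibitem[Sz]{Sz} S.~Szab\'o, \emph{Perversity equals weight for Painlev\'e spaces},
Adv. Math. \textbf{383} (2021), 107667; arXiv:1802.03798.

\bibitem[S\v{Z}]{SZ} S.~Szab\'o and F.~\v{Z}ivanovi\'c,
\emph{Floer-theoretic filtration on Painlev\'e Hitchin systems}, arXiv:2405.14850.

\bibitem[Zh]{Zh} Z.~Zhang,
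\emph{Multiplicativity of perverse filtration for Hilbert schemes of fibered surfaces},
Adv. Math. \textbf{312} (2017), 636--679.

\bibitem[\v{Z}i]{Zi} F.~\v{Z}ivanovi\'c,
\emph{Perverse filtration on Hilbert schemes via upward flow}, arXiv:2606.06449.

\end{thebibliography}

\end{document}
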